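\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}

\title{When Is One Forecast Enough?\\
\normalsize Short Proofs for Summarized and Unrestricted Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can rewards that expire make a forecaster learn more? Li and Libgober showed that they cannot when Poisson learning is stationary, fully revealing, or limited to one signal, and that they can when signals are noisy and beliefs drift slowly. We give short, elementary proofs of these results. With one signal, it suffices to keep every reward that the forecaster might select on offer permanently. The other cases rest on one inequality, obtained by letting him simulate a period of work instead of performing it.
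\end{abstract}

\noindent{\small\textbf{Keywords---} Scoring rules, dynamic moral hazard, single crossing, regret.}

\noindent{\small\textbf{JEL---} D82, D83}

\section{Introduction}

\subsection{Overview}

This paper revisits the comparison, due to \citet{LL}, between two ways of paying a forecaster who learns over time. A designer can ask for one report at the end and evaluate it with a scoring rule. Alternatively, she can accept a report at any date and let the rewards depend on that date. The main result of Li and Libgober (their Theorems 2--4) is that the first method generates as much effort as the second in three learning environments. Their Theorem 5 gives conditions under which it generates less. We prove all four statements directly from the model.

\subsection{Model Summary}

An agent pays a cost in each period in which he searches for evidence about a binary state. Evidence arrives at most once, and only he sees his effort and its results. At a date of his choice he selects a bounded, state-contingent reward from the menu then on offer. The designer wants him to search for as long as possible.

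\subsection{Results and Intuition}

The proofs use two observations.

The first settles the single-signal environment. Suppose that we revive an expired reward, and that it tempts an agent who has found nothing. That reward was designed for an agent who found the signal early. An agent who finds the signal today holds a belief between those two, so he too prefers the expired reward to today's. But then the expired reward was already tempting yesterday. Going back to the date at which it was still on offer contradicts the original incentive constraints.

The second observation is that an agent can skip a period and invent its outcome. The invention has the right distribution in both states, except on an event of probability $d$, the total variation distance between the two signal distributions. A period of work is therefore worth at most $d$ times the value of learning the state. This bound identifies the optimal rule under stationarity and under perfect learning. Applied at the first and last dates, it also shows why scoring rules fall short under slow drift.

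\subsection{Related Literature}

The model and the four results belong to \citet{LL}, whose proofs are the only earlier ones we know. For a single signal, they select an extremal optimal contract, show that its stopping payoff is convex in the belief, and then flatten that payoff so that its tangents are feasible rewards. Our argument is one induction and alters no reward. For perfect learning, they modify a contract in several rounds, whereas we write down the rule and check two inequalities. Our proof of insufficiency needs no tail estimates for arrival times and gives an explicit constant. We neither use nor reprove their Theorem 1, on the shape of optimal dynamic contracts.

Three ingredients come from their paper. These are the front-loading of effort, the myopic-incentive contract (which we shift by one date), and the device of making early rewards permanent, which they use when there are two periods. We show that with one signal this device works at every horizon.

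The optimality of V-shaped rules for a one-time effort decision is due to \citet{LHSW}. Our Lemma~\ref{lem:regret} is a dynamic counterpart of their bound, and we prove it directly. Its split of two distributions into a common part and a remainder is Doeblin's classical coupling; see \citet{MS}. Writing values as support functions follows \citet{McC} and \citet{DG}, and the identity between expected regret and the value of perfect information is standard \citep{RS}. Related contracting problems with private learning are studied by \citet{GM} and \citet{HL}.

\section{Model}

\subsection{Information Acquisition}

The state is $\theta\in\{0,1\}$, with prior $\Pr[\theta=1]=D\in(0,1)$. At each date $t=1,\dots,T$ the agent may work at cost $c>0$. In state $\theta$, work produces the \emph{Poisson signal} $s\in S$ with probability $\lambda^s_\theta$, independently across dates. Let $\lambda_\theta=\sum_{s\in S}\lambda^s_\theta$. With the remaining probability $q_\theta=\lambda^N_\theta=1-\lambda_\theta$, work produces the null signal $N$. Learning ends with the first Poisson signal. States are labeled so that $\lambda_1\ge\lambda_0$.\footnote{If $\lambda_0=1$, at most one period of work is possible, and we take $T=1$. With a degenerate prior no contract induces work.}

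We describe a history by its \emph{weight}, the pair of its joint probabilities with the two states. For an agent who works from the start, the weights of $t$ null signals and of signal $s$ at date $t$ are
\[
n_t=\bigl((1-D)q_0^t,\;Dq_1^t\bigr),\qquad
x^s_t=\bigl(\lambda^s_0\,n_{t-1,0},\;\lambda^s_1\,n_{t-1,1}\bigr).
\]
Thus $x^N_t=n_t$ and
\begin{equation}\label{eq:split}
n_{t-1}=n_t+\sum_{s\in S}x^s_t .
\end{equation}
A weight $x\neq0$ has probability $|x|=x_0+x_1$ and belief $x_1/|x|$. We write $\mu_t$ and $\mu^s_t$ for the beliefs of $n_t$ and $x^s_t$. Since $q_1\le q_0$, the belief $\mu_t$ weakly decreases.

The environment is \emph{stationary} if $\lambda_0=\lambda_1$, \emph{perfect-learning} if $\lambda^s_0\lambda^s_1=0$ for all $s\in S$, and \emph{single-signal} if $|S|=1$.

\subsection{Contracting}

A contract $\M$ consists of menus $\M_1,\dots,\M_T\subseteq[0,1]^2$. The agent makes one selection: at some date $t$, after seeing that date's outcome, he takes a reward $r=(r_0,r_1)\in\M_t$. His payoff is $r_\theta$ less his effort costs.

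Because he can wait, we may assume $\M_1\supseteq\dots\supseteq\M_T$, and we set $\M_0=\M_1$. Closing the menus and adding $(0,0)$ keeps every best response optimal, so we also take them to be nonempty and compact. Write
\[
h_t(x)=\max_{r\in\M_t}x\cdot r .
\]
Let $Z_\M$ be the largest number of periods that a best response works when no Poisson signal arrives. As in \citet{LL}, ties thus favor effort. \emph{Maximum effort} is $\tau^*=\max_\M Z_\M$.

\subsection{Static Implementation}

A contract is \emph{static} if it offers the same menu $A$ at every date. It is then a \emph{scoring rule}: the agent reports a belief at date $T$ and receives the best element of $A$ for that belief. The \emph{V-shaped} rule with parameters $r_0,r_1$ is the menu $\{(r_0,0),(0,r_1)\}$. It has its \emph{kink at $D$} when $(1-D)r_0=Dr_1=\min\{D,1-D\}$.

\medskip
\noindent\textbf{Main Question:} \emph{Is there a static menu $A$ with $Z_A=\tau^*$?}

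\section{Structures of Dynamic Incentives}

\subsection{Stopping Strategies}

The \emph{stopping strategy} $\tau$ works until a Poisson signal arrives or $\tau$ periods have passed, and then takes the best available reward. Its continuation payoff after $k\le\tau$ null signals, multiplied by the probability of that history, is
\begin{equation}\label{eq:V}
V^\tau_k=\sum_{t=k+1}^{\tau}\Bigl(\sum_{s\in S}h_t(x^s_t)-c|n_{t-1}|\Bigr)+h_\tau(n_\tau).
\end{equation}

\begin{lemma}[Effort Constraints]\label{lem:stop}
The stopping strategy $Z_\M$ is a best response, and $Z_\M$ is the largest maximizer of $V^\tau_0$ over $\tau\in\{0,\dots,T\}$. It is also the largest $\tau$ satisfying
\begin{equation}\label{eq:IC}
V^\tau_k\ge h_k(n_k)\qquad\text{for all }0\le k\le\tau. \tag{IC}
\end{equation}
\end{lemma}

\subsection{Effort Incentives and Regret}

Let $\bar r_{t,\theta}=\max_{r\in\M_t}r_\theta$ be the most that the agent can still earn in state $\theta$ at date $t$. The \emph{regret} from selecting at weight $x$ is
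\[
\rho_t(x)=x\cdot\bar r_t-h_t(x)=\min_{r\in\M_t}x\cdot(\bar r_t-r).
\]
The vectors $\bar r_t-r$ lie in $[0,1]^2$, and each coordinate vanishes for some $r$. Hence, for $a\ge0$,
\begin{equation}\label{eq:rho}
\rho_t(x)\le\min\{x_0,x_1\},\qquad
\rho_t(x')\ge a\rho_t(x)\ \text{ if }x'\ge ax\text{ coordinatewise}.
\end{equation}
Finally, put
\[
\omega^s=\min\{\lambda^s_0,\lambda^s_1\},\qquad d=1-\sum_{s\in S\cup\{N\}}\omega^s .
\]

\begin{lemma}[Effort Requires Regret]\label{lem:regret}
For every contract $\M$ and every $1\le t\le Z_\M$,
\[
c|n_{t-1}|\le d\,\rho_t(n_{t-1}).
\]
In particular, $c\le d\min\{\mu_{t-1},1-\mu_{t-1}\}$.
\end{lemma}

\noindent Appendix~\ref{app:lemmas} proves both lemmas.

\section{Implementing Maximum Effort via Scoring Rules}

The next three theorems contain Theorems 2, 3 and 4 of \citet{LL}, in that order. The proofs are in Appendix~\ref{app:static}.

\subsection{Stationary Environment}

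\begin{theorem}[Stationary Environment]\label{thm:stationary}
If $\lambda_0=\lambda_1$, the V-shaped rule with kink at $D$ attains $\tau^*$.
\end{theorem}

Under this rule each period of work is worth $d\min\{D,1-D\}$. By Lemma~\ref{lem:regret}, no contract can cover a higher cost.

\subsection{Perfect-learning Environment}

\begin{theorem}[Perfect-learning Environment]\label{thm:perfect}
Under perfect learning, the V-shaped rule $\{(1,0),(0,b)\}$ attains $\tau^*$ for some $b\in(0,1]$. If $\tau^*\ge1$, one can take
\[
b=\frac{c}{\lambda_1\mu_{\tau^*-1}} .
\]
\end{theorem}

The agent can quit in two ways, by betting on state $0$ or on state $1$. The stated $b$ is the smallest reward that deters the first. Lemma~\ref{lem:regret} shows that any contract attaining $\tau^*$ leaves an unsuccessful searcher with at least as much regret as this rule does. Since the agent was willing to bear that regret, the second way is deterred as well.

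\subsection{Single-signal Environment}

Write $S=\{R\}$. Given a contract with $Z_\M=\tau$, let $r^t\in\M_t$ be a best reward at $x^R_t$ for $1\le t\le\tau$, and let $z\in\M_\tau$ be a best reward at $n_\tau$.

\begin{theorem}[Single-signal Environment]\label{thm:single}
If $|S|=1$, then for every contract $\M$ the static menu $A=\{r^1,\dots,r^\tau,z\}$ satisfies $Z_A\ge Z_\M$. In particular, a scoring rule attains $\tau^*$.
\end{theorem}

The new menu preserves every reward that the agent was working for, so we need only check that expired rewards do not tempt him to quit. This follows from the ordering $\mu_t\le\mu^R_t\le\mu^R_j$ for $j<t$.

\section{Insufficiency under Noisy Learning and Slow Drift}

Now let $S=\{L,R\}$, and write $\delta=\lambda^R_1-\lambda^R_0$ and $\eta=\lambda_1-\lambda_0$.

\begin{theorem}[Scoring Rules Fall Short]\label{thm:dynamic}
Let $D\in(0,\frac12)$ and $c,\kappa_0,\kappa_1>0$, and set $\epsilon=c^2\kappa_0\kappa_1/8$. Suppose that $\lambda^s_\theta\le\frac14$ for all $s\in S$ and $\theta$, and that
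\begin{itemize}
\item $\delta\ge(c+\kappa_0)/D$; \hfill (sufficient-incentive)
\item $\lambda^R_0\ge\kappa_1$; \hfill (noisy-signal)
\item $0<\eta<\epsilon$; \hfill (slow-drift)
\item $\mu_T<c/\delta$. \hfill (sufficient-horizon)
\end{itemize}
Then $Z_A<\tau^*$ for every static menu $A$.
\end{theorem}

This contains Theorem 5 of \citet{LL}, which asserts that some $\epsilon>0$ works when all four arrival probabilities lie in a fixed closed subinterval of $(0,\frac14]$. They require $T$ to be at least the largest $t$ with $\mu_{t-1}\ge\min\{\frac12,c/\delta\}$. Since $c/\delta<D<\frac12$, that is our horizon condition.

A dynamic contract keeps the agent working until his belief is about $c/\delta$, where Lemma~\ref{lem:regret} is tight. A scoring rule that does the same must offer an almost full reward for betting on state $1$. At the higher belief $D$, that bet carries too little regret for the agent to start working. Appendix~\ref{app:dynamic} gives the proof.

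\section{Additional Observations and Final Thoughts}

\paragraph{Computing maximum effort}
Under perfect learning, the proof of Theorem~\ref{thm:perfect} determines $\tau^*$ without any optimization over contracts. It is the largest $\tau\in\{1,\dots,T\}$ such that $c\le\lambda_1\mu_{\tau-1}$ and
\[
c\sum_{t=k+1}^{\tau}|n_{t-1}|+\frac{c\,n_{\tau,1}}{\lambda_1\mu_{\tau-1}}\le n_{k,0}
\qquad\text{for all }0\le k\le\tau,
\]
and it is zero if there is no such $\tau$.

\paragraph{Which noise matters}
Theorem~\ref{thm:dynamic} permits $\lambda^L_1=0$. Expiring rewards can therefore be necessary even when the Poisson signal that points in the direction of the drift is conclusive, provided that the opposite signal is noisy.

\appendix

\section{Incentives under Dynamic Contracts}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
It suffices to consider pure strategies that never work after a Poisson signal or after selecting a reward. Suppose that such a strategy works $\tau$ periods when no Poisson signal arrives. Its $t$-th period of work occurs at date $t$ or later, so any reward selected afterwards lies in $\M_t$. The strategy therefore earns at most $V^\tau_0$, which the stopping strategy $\tau$ earns exactly. This proves the first sentence of the lemma.

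Since $V^\tau_0-V^k_0=V^\tau_k-h_k(n_k)$, condition \eqref{eq:IC} says that $V^\tau_0\ge V^k_0$ for all $k\le\tau$. This holds at the largest maximizer and fails at every larger $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Consider the stopping strategy $Z_\M$ after it observes $s\in S\cup\{N\}$ at date $t$. Let $v^s_\theta$ be its expected reward in state $\theta$, net of later costs. The reward comes from $\M_t$, so $v^s_\theta\le\bar r_{t,\theta}$.

An agent who reaches date $t$ without a Poisson signal can deviate as follows. He does not work at $t$. With probability $\omega^s$ he continues as though he had observed $s$, which yields $v^s_\theta$ in state $\theta$. With the remaining probability $d$ he takes the best reward in $\M_t$ at his current belief. This deviation is unprofitable, so
\[
c|n_{t-1}|\le\sum_{\theta}n_{t-1,\theta}\sum_{s\in S\cup\{N\}}(\lambda^s_\theta-\omega^s)\,v^s_\theta-d\,h_t(n_{t-1}).
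\]
For each $\theta$, the numbers $\lambda^s_\theta-\omega^s$ are nonnegative and sum to $d$. The right side is thus at most $d\,\rho_t(n_{t-1})$. The last assertion follows from \eqref{eq:rho}.
\end{proof}

\section{Effort-Maximizing Contracts as Scoring Rules}\label{app:static}

\subsection{Stationary Environment}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Let $w=\min\{D,1-D\}$. If $c>dw$, Lemma~\ref{lem:regret} gives $\tau^*=0$. Suppose that $c\le dw$. The belief stays at $D$ until a Poisson signal arrives, so the V-shaped rule has
\[
h(n_{t-1})=w|n_{t-1}|,\qquad h(x^s_t)=w|n_{t-1}|\max\{\lambda^s_0,\lambda^s_1\}.
\]
Over $S\cup\{N\}$ these maxima sum to $2-\sum_s\omega^s=1+d$. Hence $V^t_0-V^{t-1}_0=|n_{t-1}|(dw-c)\ge0$ for all $t$, and the agent works until $T$.
\end{proof}

\subsection{Perfect-learning Environment}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
If $\tau^*=0$, any $b$ works. Otherwise let $\M$ attain $\tau=\tau^*$. Here $d=1-q_1=\lambda_1$, so Lemma~\ref{lem:regret} at $t=\tau$ gives $b\in(0,1]$ and $\rho_\tau(n_{\tau-1})\ge b\,n_{\tau-1,1}$. As $n_\tau\ge q_1n_{\tau-1}$, \eqref{eq:rho} yields $\rho_\tau(n_\tau)\ge b\,n_{\tau,1}$.

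Fix $k\le\tau$ and let $C=c\sum_{t=k+1}^\tau|n_{t-1}|$. Since $\bar r_t\le\bar r_k$ for $t\ge k$, \eqref{eq:IC}, \eqref{eq:V} and \eqref{eq:split} give
\[
h_k(n_k)\le V^\tau_k\le n_k\cdot\bar r_k-\rho_\tau(n_\tau)-C .
\]
Consequently,
\begin{equation}\label{eq:perfect}
C+b\,n_{\tau,1}\le\rho_k(n_k)\le n_{k,0}.
\end{equation}

Now offer $A=\{(1,0),(0,b)\}$. Let the agent work until a Poisson signal or date $\tau$, taking $(0,b)$ if a Poisson signal reveals state $1$ and $(1,0)$ otherwise. This shows that $V^\tau_k$ under $A$ is at least
\[
n_{k,0}+b\,(n_{k,1}-n_{\tau,1})-C .
\]
By \eqref{eq:perfect}, this is at least $b\,n_{k,1}$. It is also at least $n_{k,0}$, because
\[
b\,(n_{t-1,1}-n_{t,1})=b\lambda_1\mu_{t-1}|n_{t-1}|\ge c|n_{t-1}|\qquad\text{for }t\le\tau .
\]
Thus $A$ satisfies \eqref{eq:IC}, and $Z_A\ge\tau$.
\end{proof}

\subsection{Single-signal Environment}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
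Assume $\tau\ge1$. By Lemma~\ref{lem:regret}, $\lambda_1-\lambda_0=d>0$ and $\mu_{t-1}\in(0,1)$ for $t\le\tau$, so all beliefs below are defined. Bayes' rule gives
\begin{equation}\label{eq:order}
\mu_t\le\mu^R_t\le\mu^R_j\qquad\text{for }1\le j<t\le\tau .
\end{equation}
Write $V_t$ for $V^\tau_t$ under $\M$. The menu $A$ contains a maximizer for every term of \eqref{eq:V}, so the corresponding value under $A$ is at least $V_t$. By Lemma~\ref{lem:stop}, it suffices to show that
\begin{equation}\label{eq:claim}
V_t\ge n_t\cdot r\qquad\text{for all }r\in A\text{ and }0\le t\le\tau .
\end{equation}
We use induction on $t$. If $r\in\M_t$, then \eqref{eq:claim} follows from \eqref{eq:IC}. This covers $t=0$, and for later $t$ it leaves only $r=r^j$ with $j<t$.

If $n_t\cdot r^j\le n_t\cdot r^t$, we are done, because $r^t\in\M_t$. Otherwise $r^j$ is better than $r^t$ at belief $\mu_t$. It is also weakly better at $\mu^R_j$, where it was chosen while $r^t$ was available. Expected rewards are affine in the belief, so by \eqref{eq:order} it is weakly better at $\mu^R_t$. Using this and the induction hypothesis,
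\[
V_t=V_{t-1}-x^R_t\cdot r^t+c|n_{t-1}|
\ge n_{t-1}\cdot r^j-x^R_t\cdot r^j=n_t\cdot r^j .\qedhere
\]
\end{proof}

\section{Optimality of Dynamic Contracts}\label{app:dynamic}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
The hypotheses imply $c,\kappa_1<1$ and $2\eta<2\epsilon<\kappa_0<\delta<1$. Hence $\lambda^L_0-\lambda^L_1=\delta-\eta>0$, so that
\[
\omega^L=\lambda^L_1,\qquad\omega^N=q_1,\qquad\omega^R=\lambda^R_0,\qquad d=\delta .
\]
We also have $\mu_t<\frac12$ and $q_1/q_0=1-\eta/q_0\ge1-2\eta$.

\medskip
\noindent\textbf{Step One: A dynamic contract.}
Let $a_t=n_{t,1}/n_{t,0}$, which is decreasing and below $1$, and offer
\[
\M_t=\{(0,1)\}\cup\{(a,0):0\le a\le a_t\}\qquad(1\le t\le T).
\]
Then $h_t(n_t)=n_{t,1}$ for $0\le t\le T$. Taking $(a_t,0)$ after $L$ and $(0,1)$ after $R$ shows that
\[
\frac{V^t_0-V^{t-1}_0}{|n_{t-1}|}
\ge\frac{a_tx^L_{t,0}-x^L_{t,1}}{|n_{t-1}|}-c
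=\mu_{t-1}\Bigl(\lambda^L_0\frac{q_1}{q_0}-\lambda^L_1\Bigr)-c
\ge\delta\mu_{t-1}-\eta-c ,
\]
since the term in parentheses is at least $\delta-2\eta$. If $Z_\M<T$, the left side is negative at $t=Z_\M+1$, so $\delta\mu_{Z_\M}<c+\eta$. If $Z_\M=T$, the horizon condition gives the same inequality. Therefore $\delta\mu_{\tau^*}<c+\eta<\delta D$, and in particular $\tau^*\ge1$.

\medskip
\noindent\textbf{Step Two: The last period under a scoring rule.}
Suppose that a static menu, with regret $\rho$ and largest rewards $\bar r$, attains $\tau=\tau^*$. Put $m=\mu_{\tau-1}$ and $\sigma=\delta m-c$. Lemma~\ref{lem:regret} gives $\sigma\ge0$. Since $\mu_\tau\ge mq_1/q_0\ge m-\eta$, Step One gives $\sigma<2\eta<2\epsilon$.

Let $x=(1-m,m)$ and $x^s=(\lambda^s_0x_0,\lambda^s_1x_1)$. By \eqref{eq:IC} at $k=\tau-1$, followed by the bound $\rho(x^s)\ge\omega^s\rho(x)$ for $s=L,N$,
\begin{equation}\label{eq:last}
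c\le\rho(x)-\rho(x^L)-\rho(x^N)-\rho(x^R)\le\lambda^R_1\rho(x)-\rho(x^R).
\end{equation}
Let $r$ be a best reward at $x^R$, and write $\bar r-r=(\alpha,\beta)\ge0$ and $y=(1-m)\alpha$. Then $\rho(x^R)=\lambda^R_0y+\lambda^R_1m\beta$. Substituting $\rho(x)\le y+m\beta$ into \eqref{eq:last} gives $c\le\delta y$, that is, $m-y\le\sigma/\delta$. Substituting $\rho(x)\le m$ instead gives
\[
0\le\lambda^R_1m\beta\le\sigma+\lambda^R_0(m-y)\le\lambda^R_1\sigma/\delta .
\]
Since $\lambda^R_0\ge\kappa_1$ and $\delta m\ge c$, it follows that
\begin{equation}\label{eq:bet}
y\le m+\sigma/\kappa_1,\qquad\beta\le\sigma/c .
\end{equation}

\medskip
\noindent\textbf{Step Three: The first period.}
We have $\delta(D-m)\ge\kappa_0-\sigma>0$, so
\[
\frac{1-D}{1-m}\le1-(D-m)\le1-\kappa_0+\sigma<1 .
\]
Apply Lemma~\ref{lem:regret} at $t=1$, bound the regret using the reward $r$, and use \eqref{eq:bet}:
\begin{align*}
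c\le\delta\Bigl(\frac{1-D}{1-m}\,y+D\beta\Bigr)
&\le(1-\kappa_0+\sigma)\Bigl(c+\sigma+\frac{\sigma}{\kappa_1}\Bigr)+\frac{\sigma}{c}\\
&\le c-c\kappa_0+\sigma\Bigl(c+1+\frac1{\kappa_1}+\frac1c\Bigr).
\end{align*}
Each term in the last parentheses is at most $1/(c\kappa_1)$. Hence $c\kappa_0\le4\sigma/(c\kappa_1)<8\epsilon/(c\kappa_1)=c\kappa_0$, a contradiction.
\end{proof}

\end{document}
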